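\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\D}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\BL}[1]{\|#1\|_{1,\infty}^*}

\begin{document}
\title{From random walks of dislocations to the Groma--Balogh equations: optimal rates and the temperature threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hudson, van Meurs and Peletier compared $n$ screw dislocations, moving as interacting random walks on a lattice of spacing $\e$, with continuum density models. Their bounds grow exponentially in the inverse core size. We prove a mean-field estimate of the optimal order $\sqrt{\log n/n}+\e$. Its constant is uniform in the core size $\delta\ge\e$ and in the inverse temperature $\beta\lesssim\min\{n^{1-\theta},\e^{-1}\}$, for any $\theta>0$. For the corresponding SDE the estimate holds up to $\beta=n/(\log n)^{40}$. This yields a derivation of the Groma--Balogh equations with cores of atomic width. The temperature range is sharp up to the logarithmic factor, since convergence can fail as soon as $\beta>4\pi n$.
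\end{abstract}

\section{Introduction}

Plastic flow in metals is carried by dislocations, which continuum theories describe through densities. For straight parallel dislocations of two signs, the basic theory is that of Groma and Balogh \cite{GB}. Hudson, van Meurs and Peletier \cite{HMP} connected it to a random walk model with four parameters: the lattice spacing $\e$, the number of dislocations $n$, the inverse temperature $\beta$ and the core size $\delta$. Their estimates give convergence to a continuum model when
\[
\log n\gg\delta^{-2}\qquad\text{and}\qquad \log\log\tfrac1\e\gg\beta\delta^{-2}\quad\text{or}\quad\log\tfrac1\e\gg n^2\beta\delta^{-2}.
\]
In a crystal, however, $\delta$ is comparable to $\e$, and there these estimates diverge. This leaves the following question.
\begin{quote}\emph{If the core has atomic width, at which temperatures is the continuum model valid, and how large is its error?}\end{quote}

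We show that the answer is governed by $\beta/n$, the ratio of the strength of a single pair interaction to the temperature. If it is small enough, noise breaks up close pairs. The error is then no larger than that of sampling $n$ points and rounding them to the lattice. If it exceeds $4\pi$, dipoles can persist and the continuum model can fail.

\subsection{Setting}

\paragraph{Configuration spaces.}
Let $\T^2=\mathbb R^2/\mathbb Z^2$ and $\Lambda_\e=\e\mathbb Z^2/\mathbb Z^2$, with $1/\e\in\mathbb N$. For positions and displacements, $|x|$ is the distance to $0$ in $\T^2$. Dislocation $i$ has position $X_i$ and a fixed sign $b_i$, and $I^\pm=\{i:b_i=\pm1\}$. We set
\[
\rho_n^\pm=\frac1n\sum_{i\in I^\pm}\delta_{X_i},\qquad q_n=\rho_n^+-\rho_n^-,\qquad
\BL{\mu}=\sup_{\|\phi\|_\infty+\|\nabla\phi\|_\infty\le1}\int\phi\,d\mu .
\]

\paragraph{Interaction.}
Let $-\Delta V=\delta_0-1$ on $\T^2$. Fix a smooth radial probability density $\varphi$ supported in the unit disc, and put $\varphi_s=s^{-2}\varphi(\cdot/s)$, $K_0=-\nabla V$ and $K_s=K_0*\varphi_s$. Since $K_0$ is harmonic away from $0$, for $0<s\le\frac14$ we have
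\begin{equation}\label{K}
|d^kK_s(x)|\le \frac{C}{(|x|+s)^{1+k}}\ \ (k\le3),\qquad K_s(x)=K_0(x)\ \text{ if }|x|\ge s .
\end{equation}
Moreover $K_s(0)=0$, $\dv K_s=\varphi_s-1$ and $\|K_s-K_0\|_{L^1}\le Cs$. We use the classical singular integral bounds (see \cite{St})
\begin{equation}\label{CZ}
\|\nabla K_0*g\|_{L^p}\le \tfrac{Cp^2}{p-1}\|g\|_{L^p},\qquad
\|\nabla K_0*g\|_\infty\le C\big(\|g\|_\infty\log\tfrac1s+s\|\nabla g\|_\infty\big),
\end{equation}
valid for $1<p<\infty$ and $0<s\le\frac14$. The force on dislocation $i$ is $F_i=b_i(K_\delta*q_n)(X_i)$.

\subsection{Models of dislocation motion}

The two particle models are those of \cite{HMP}, with the potential $V*\varphi_\delta$. In $(RW_n^\e)$, dislocation $i$ jumps by $h\in\{\pm\e e_1,\pm\e e_2\}$ at rate $\cR_h(F_i)$, where
\[
\cR_h(F)=\frac1{\beta\e^2}\exp\big(\tfrac12\beta h\cdot F\big).
\]
In $(SDE_n)$ it solves $dX_i=F_i\,dt+\sqrt{2/\beta}\,d\mathsf B_i$, with independent Brownian motions $\mathsf B_i$.

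Put $a=\beta\e$. A walk subject to the force $F$ has mean velocity
\[
\Theta_a(F)=\sum_hh\cR_h(F)=\Big(\tfrac2a\sinh\tfrac{aF\cdot e_k}2\Big)_{k=1,2},\qquad\Theta_0(F)=F .
\]
The continuum model for $\rho^\pm=f^\pm dx$ is therefore
\[
(MF_a)\qquad\partial_tf^\pm+\dv\big(f^\pm\Theta_a(\pm E)\big)=\beta^{-1}\Delta f^\pm,\qquad E=K_\delta*q,\quad q=f^+-f^- .
\]
For $a=0$ this is the model $(MF)$ of \cite{HMP}. For $a=\delta=\beta^{-1}=0$ it is the Groma--Balogh system $(GB)$.

Fix $T,\beta_0,a_0>0$. The standing assumptions are as follows.

\begin{ass}\label{A1}
We have $n\ge2$, $0<\delta\le\frac14$, $\e\le\delta$, $\beta\ge\beta_0$ and $a\le a_0$. For $(SDE_n)$ we set $\e=a=0$. We write
\[
r=\sqrt{\frac{\log n}n}+\e .
\]
\end{ass}

\begin{ass}\label{A2}
The initial densities $f^{\circ,\pm}$ belong to $W^{4,4}(\T^2)$. There are random points $Y_1,\dots,Y_n$, independent within each of $I^+$ and $I^-$, such that
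\[
\frac1n\sum_{i\in I^\pm}\operatorname{law}(Y_i)=f^{\circ,\pm}dx,\qquad |X_i(0)-Y_i|\le r .
\]
The noise is independent of $(X(0),Y)$.
\end{ass}

Assumption~\ref{A2} covers independent samples rounded to the lattice. It also covers deterministic configurations within $W_\infty$-distance $r$ of the initial densities, and configurations with arbitrarily tight dipoles.

\subsection{Main results}

\subsubsection{Mean-field estimates}

The \emph{reference particle} $\bar X_i$ starts at the lattice point nearest to $Y_i$ (at $Y_i$ if $\e=0$). It moves as $X_i$ does, with $F_i$ replaced by $b_iE(t,\bar X_i)$. Reference particles of equal sign are independent.

\begin{thm}[$(RW_n^\e)\leftrightarrow(MF_a)$]\label{T1}
Let Assumptions~\ref{A1}--\ref{A2} hold, let $\theta>0$, and suppose that
\begin{equation}\label{range}
\min\{\beta,\delta^{-2}\}\le n^{1-\theta}.
\end{equation}
Let $f$ solve $(MF_a)$ with datum $f^\circ$ and $\sup_{t\le T}\|f(t)\|_{W^{4,4}}\le B$. Then $X$ and $\bar X$ can be coupled so that
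\begin{equation}\label{main}
\E\sup_{t\le T}\BL{\rho_n^\pm(t)-\rho^\pm(t)}+\frac1n\sum_{i=1}^n\E\sup_{t\le T}|X_i(t)-\bar X_i(t)|\le Cr,
\end{equation}
where $C$ depends only on $\theta,T,B,\beta_0,a_0,\varphi$.
\end{thm}

\begin{thm}[$(SDE_n)\leftrightarrow(MF)$]\label{T2}
Let Assumptions~\ref{A1}--\ref{A2} hold and suppose that $\beta\le n/(\log n)^{40}$. Then \eqref{main} holds for $(SDE_n)$ and $(MF)$, with $r=\sqrt{\log n/n}$ and with $C$ depending only on $T,\beta_0,\varphi$ and a bound for $\|f^\circ\|_{W^{4,4}}$.
\end{thm}

\subsubsection{Estimates connecting the particles to $(GB)$}

The next proposition supplies the regularity required in Theorem~\ref{T1}.

\begin{prop}\label{P}
Consider $(MF_a)$ with $a\le a_0$, $0\le\delta\le\frac14$ and $\beta_0\le\beta\le\infty$, for nonnegative data of total mass one in a bounded subset of $W^{4,4}$.
\begin{enumerate}
\item[(i)] Solutions exist and are uniformly bounded in $W^{4,4}$ on a common interval $[0,T_*]$.
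\item[(ii)] For every $T$ there is $a_*>0$ such that the same holds on $[0,T]$ for all $a\le a_*$.
\item[(iii)] Two solutions $f,\tilde f$ that are bounded by $B$ in $W^{4,4}$ on $[0,T]$ satisfy
\[
\sup_{t\le T}\|f-\tilde f\|_{L^2}\le C_{B,T}\Big(\|f^\circ-\tilde f^\circ\|_{L^2}+|a^2-\tilde a^2|+|\beta^{-1}-\tilde\beta^{-1}|+\one_{\delta\ne\tilde\delta}(\delta^2+\tilde\delta^2)\Big).
\]
\end{enumerate}
\end{prop}

\begin{cor}\label{Cor}
Let Assumptions~\ref{A1}--\ref{A2} and \eqref{range} hold, and let $T$ be arbitrary. The solutions of $(RW_n^\e)$, $(MF)$ and $(GB)$ satisfy
\begin{align*}
\E\sup_{t\le T}\BL{\rho_n^\pm-\rho^\pm_{MF}}&\le C\big(r+(\beta\e)^2\big),\\
\E\sup_{t\le T}\BL{\rho_n^\pm-\rho^\pm_{GB}}&\le C\big(r+(\beta\e)^2+\delta^2+\beta^{-1}\big),
\end{align*}
with $C$ independent of $\e,n,\beta,\delta$. The same holds for $(SDE_n)$ in the range of Theorem~\ref{T2}.
\end{cor}

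\subsubsection{Failure at low temperature}

\begin{thm}\label{T3}
There are smooth $f^\circ$ and $T,c>0$ with the following property. For $n\in4\mathbb N$ and any sequence $\beta_n>4\pi n$, there are $\delta_n\to0$ and initial positions as in Assumption~\ref{A2} for which $(SDE_n)$ satisfies
\[
\liminf_{n\to\infty}\E\sum_\pm\BL{\rho_n^\pm(T)-\rho^\pm(T)}\ge c .
\]
Here $\rho$ may be the solution of $(GB)$ or of $(MF)$. The same holds for $(RW_n^\e)$ if $\e_n$ is small enough.
\end{thm}

\subsection{Discussion of results}

\subsubsection{Proof techniques}
If there are $O(nr^2)$ particles in every disc of radius $r$, then a Calder\'on--Zygmund estimate in $\ell^p$ replaces the Lipschitz constant $\delta^{-2}$ by a constant of order one. Estimates of this kind come from the analysis of blob methods \cite{Lo,HL} and are related to Loeper's inequality \cite{Loe}. They suffice when $\delta^{-2}\le n^{1-\theta}$.

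For smaller cores they recover the density bound only at a scale $R\gg r$, and they do not control close encounters. We use the noise for both purposes. It carries the density bound from scale $R$ back to scale $r$ in the short time $\beta R^2$. It also gives a bound on close encounters that improves itself and is uniform in $\delta$ (Lemma~\ref{near}). Freezing coefficients to study a law is a known device \cite{FP}; we iterate it over all scales below $r$. Theorem~\ref{T2} uses in addition energy estimates for a mollified empirical measure, in the spirit of Oelschl\"ager \cite{Oe}.

\subsubsection{Assumptions required and sharpness of estimates}
Both terms of $r$ are needed, already at $t=0$. Independent uniform samples have an error of order $\sqrt{\log n/n}$ \cite{AKT}. Testing with the distance to $\Lambda_\e$ gives an error of order $\e$. By Theorem~\ref{T3}, the power of $n$ in \eqref{range} cannot exceed one. The exponent $40$ has not been optimised.

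We treat the mollified potential, which is one of the two regularisations suggested in \cite{HMP}. That paper allows any potential with suitable global derivative bounds, whereas our proof uses the decay in \eqref{K} and the estimates \eqref{CZ}. Its condition $\beta\e\lesssim\delta$ is relaxed here to $\beta\e\lesssim1$.

\subsubsection{Convergence corollaries}
Let $n\to\infty$ and $\e\le\delta\to0$. The choice $\delta=\e$ is allowed, and the data converge in $L^2$ while staying bounded in $W^{4,4}$.
\begin{enumerate}
\item For fixed $\beta$, $(RW_n^\e)$ converges to $(MF)$ with the singular kernel $K_0$. No relation between $n$, $\e$ and $\delta$ is needed beyond $\e\le\delta$.
\item If $1\ll\beta\ll1/\e$ and $\beta\le n^{1-\theta}$, then $(RW_n^\e)$ converges to $(GB)$.
\item If $\beta\e\to a>0$ and $\beta\le n^{1-\theta}$, then the limit on $[0,T_*]$ is $(GB)$ with the nonlinear mobility law $\Theta_a$. The derivation of such laws was proposed in \cite[\S1.4.5]{HMP}.
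\item If $1\ll\beta\le n/(\log n)^{40}$, then $(SDE_n)$ converges to $(GB)$.
\end{enumerate}

\subsubsection{Scientific and mathematical context}
At zero temperature, Garroni, van Meurs, Peletier and Scardia \cite{GMPS} derived $(GB)$ when $\delta\to0$ logarithmically slowly. They also showed that dipoles can prevent convergence, and Theorem~\ref{T3} builds on this idea.

The closest work with noise is by van Meurs, Peletier and Slangen \cite{MPS}, on the unregularised SDE in the plane. In our units, they prove convergence along subsequences, without a rate, for fixed $\beta<2\pi$. They ask whether $(GB)$ is the limit for $1\ll\beta\ll n$. They also identify $\beta=4\pi n$ as the value at which a single pair sticks together. On the torus, Theorem~\ref{T2} answers their question up to a logarithmic factor. Being uniform in $\delta$, its bound on the empirical measures passes to every limit in law as $\delta\to0$. For several species at fixed temperature, with an algebraic cut-off, see \cite{CGH}.

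More is known for a single species. Serfaty \cite{Se} treats repulsive interactions, and Lee and Ghosal \cite{LG} obtain the rate $\sqrt{\log n/n}$ uniformly in the temperature for repulsive Coulomb flows. Attractive interactions are treated at fixed temperature in \cite{BJW}, and without noise by Nguyen and Serfaty \cite{NS}. With two signs, Theorem~\ref{T3} shows that no estimate can be uniform in both $\beta$ and $\delta$.

\subsubsection{Conclusion and outlook}
The results locate the temperature threshold at $\beta=n^{1+o(1)}$, but they do not determine it exactly. The window $n/(\log n)^{40}<\beta\le4\pi n$ remains open. On the lattice we reach only $\beta\le n^{1-\theta}$. The counterexample starts from dipoles, and we do not prove failure for fully independent initial positions.

\subsection{Outline}
Theorems~\ref{T1} and~\ref{T2} are proved in Sections~\ref{S2} and~\ref{S3}. Each of these gives the main argument first and the proofs of its lemmas afterwards. Section~\ref{S4} contains the proofs of Proposition~\ref{P} and Corollary~\ref{Cor}, and Section~\ref{S5} that of Theorem~\ref{T3}.

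\section{Proof of Theorem~\ref{T1}}\label{S2}

Constants $C$ depend only on the quantities listed in the theorem; further dependence is shown by subscripts. We may assume that $\theta\le\frac12$. Since the left-hand side of \eqref{main} is bounded, we may also assume that $r$ is small. By Sobolev embedding and the equation,
\[
\|f\|_{C^3}+\|E\|_{C^3}+\|\partial_tf\|_\infty\le C .
\]
We write $\E_u$, $\Prob_u$ and $\|\cdot\|_{m|u}$ for expectation, probability and $L^m$ norm conditional on the history up to time $u$. For $z=(z_i)_{i\le n}$ we put $|z|_p=(\frac1n\sum_i|z_i|^p)^{1/p}$.

\subsection{Main argument}\label{S21}

\paragraph{Scales.}
Set
\[
\alpha=\theta/10,\qquad p=\lceil5/\alpha\rceil,\qquad\eta=\max\{\delta,r\},\qquad R=r^{1-2\alpha}.
\]
If $\beta>n^{1-\theta}$, then $\e\le a_0n^{-1/2}$, and \eqref{range} gives $\delta\ge n^{-(1-\theta)/2}\ge R$. If $\beta\le n^{1-\theta}$, then $\beta r^2\le2n^{-\theta}\log n+2a_0\e\le Cr^\theta$. Hence
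\begin{equation}\label{small}
\eta<R\quad\Longrightarrow\quad\beta R^2\le Cr^{6\alpha},\quad\beta R^3\le Cr^{1+4\alpha}.
\end{equation}
Let $(t_k)$ be a grid on $[0,T]$ with mesh at most $r^3$ and at most $Cr^{-3}$ points.

The density of a configuration $x$ at scale $s$ is
\[
\D_s(x)=\sup_y\frac{\#\{j:|x_j-y|\le s\}}{ns^2}.
\]
Covering by discs gives $\D_{s'}\le C\D_s$ for $s'\ge s$. Let $\Phi^\pm_{u,t}$ be the flows of $\Theta_a(\pm E)$. They are uniformly bi-Lipschitz, so summation over dyadic annuli gives
\begin{equation}\label{sum}
\frac1n\sum_j\Big(1+\frac{|y-\Phi^{b_j}_{u,t}(x_j)|}s\Big)^{-3}\le Cs^2\D_s(x).
\end{equation}
Let $s\ge r$ and $A\ge1$, and let the points $Z_j$ be independent within each sign class. Then
\begin{equation}\label{cher}
\sup_y\sum_j\Prob(|Z_j-y|\le2s)\le Ans^2\quad\Longrightarrow\quad\Prob\big(\D_s(Z)>20A\big)\le Cr^5 .
\end{equation}
Indeed, for each sign and each point of an $s$-net, Chernoff's bound shows that the count exceeds $10Ans^2$ with probability at most $e^{-8ns^2}\le n^{-8}\le r^{16}$.

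\paragraph{Coupling.}
Let $\Pi_{i,h}$ be independent Poisson measures of unit intensity on $(0,\infty)^2$. A walk with \emph{label} $i$ and \emph{force} $F(t)$ jumps by $h$ at every atom $(t,z)$ of $\Pi_{i,h}$ with $z\le\cR_h(F(t-))$. We construct both $X_i$ and $\bar X_i$ in this way. Given two walks with the same label and a starting time $u$, let $J(t)$ count the jumps in $(u,t]$ made by only one of them. Their distance grows by at most $\e J(t)$. If their forces are $F$ and $F'$, we put $\Gamma(t)=\int_u^t|F-F'|$.

\begin{lem}[Coupling]\label{coup}
Suppose that $a|F|,a|F'|\le C$. For every integer $m\ge1$:
\begin{enumerate}
\item[(i)] $\|\e J(t)\|_{m|u}\le\e+C_m\|\Gamma(t)\|_{m|u}$;
\item[(ii)] $\Prob\big(\e J(t)>mr,\ \Gamma(t)\le r^{1+\alpha}\big)\le Cr^{\alpha m}$;
\item[(iii)] if $|F|\le C$, the largest displacement $\omega$ of the first walk during $[t_k,t_{k+1}]$ satisfies $\Prob(\omega>mr)\le Cr^{m/2}$. In particular $\E\omega^p\le Cr^p$.
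\end{enumerate}
\end{lem}

Write $\|g\|_{p,\eta}=\|g\|_{L^p}+\eta\|\nabla g\|_{L^p}$. Let $\bar\rho_n^\pm$ and $\bar q_n$ be the empirical measures of $\bar X$, and set $\bar G_k=K_\eta*(\bar q_n-q)(t_k)$.

\begin{lem}[Reference particles]\label{ref}
There is $M_0\le C$ such that for all $k$
\[
\Prob\big(\D_\eta(\bar X(t_k))>M_0\big)\le Cr^5,\qquad\E\|\bar G_k\|_{p,\eta}^p\le Cr^p .
\]
Moreover $\E\max_k\BL{(\bar\rho_n^\pm-\rho^\pm)(t_k)}\le Cr$.
\end{lem}

\begin{lem}[Stability]\label{stab}
If $\D_\eta(x),\D_\eta(\bar x)\le A$, then
\[
\Big\|\frac1n\sum_jb_j\big[K_\eta(\cdot-x_j)-K_\eta(\cdot-\bar x_j)\big]\Big\|_{p,\eta}\le C_A|x-\bar x|_p .
\]
Every $g\in W^{1,p}$ satisfies $|(g(x_i))_i|_p\le C_A\|g\|_{p,\eta}$ and $\|g\|_\infty\le C\eta^{-2/p}\|g\|_{p,\eta}$.
\end{lem}

\paragraph{Stopping.}
A constant $M\ge M_0$ will be fixed in Step~3; the required smallness of $r$ may depend on it. Put $G=K_\eta*(q_n-q)$. Let $\sigma$ be the first time $t\le T$ at which
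\[
\D_\eta(X(t))>M,\qquad\text{or}\quad\|G(t)\|_\infty\ge R,\qquad\text{or}\quad t=t_k\text{ and }\D_\eta(\bar X(t_k))>M_0,
\]
with $\sigma=\infty$ if there is none. From time $\sigma$ on we replace the force on $X_i$ by $b_iE(t,X_i)$, and we keep the name $X$ for the modified process. Define
\[
s_i(t)=\one_{t<\sigma}\one_{\delta<r}\,\frac1n\sum_{j\ne i}\frac{\one_{|X_i-X_j|\le r}}{|X_i-X_j|+\delta}\le\frac{Mr^2}\delta .
\]
By \eqref{K}, the force on $X_i$ differs from $b_iE(t,X_i)$ by at most
\begin{equation}\label{def}
\one_{t<\sigma}|G(t,X_i)|+Cs_i+Cr\le CR+Cs_i .
\end{equation}
Since $\e\le\delta$, \eqref{small} gives $as_i\le M\beta r^2\le1$ whenever $s_i\neq0$. So all forces below satisfy $a|F|\le C$, with $C$ independent of $M$.

The \emph{frozen walk} $\hat X_i^u$ starts from $X_i(u)$ at time $u$. It has label $i$ and force $b_iE(t,\Phi^{b_i}_{u,t}X_i(u))$. Given the history up to time $u$, the frozen walks are independent, and
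\[
\hat X_i^u(t)=\Phi^{b_i}_{u,t}X_i(u)+W_i,\qquad\E_uW_i=0 .
\]

\begin{lem}[Frozen walks]\label{froz}
Let $u<t\le T$ and $\ell=\sqrt{(t-u)/\beta}$.
\begin{enumerate}
\item[(i)] $\|W_i\|_{m|u}\le C_m(\ell+\e)$.
\item[(ii)] If $\e\le s\le2\ell\le1$, then $\Prob_u(|W_i-y|\le s)\le C(s/\ell)^2(1+|y|/\ell)^{-3}$ for all $y\in\T^2$.
\item[(iii)] For the pair $(X_i,\hat X_i^u)$, and also for the pair $(X_i,\bar X_i)$ if $u=0$,
\[
\|\Gamma(t)\|_{m|u}\le C_m(t-u)(R+\ell)+C_m\Big\|\int_u^ts_i\Big\|_{m|u}.
\]
\end{enumerate}
\end{lem}

\begin{lem}[Close encounters]\label{near}
For $0\le u\le t\le T$ and every integer $m\ge1$,
\[
\Big\|\int_u^ts_i\Big\|_{m|u}\le CmMr\,(t-u+\beta r^2).
\]
\end{lem}

We now prove the theorem. Note that $\beta r^2\le1$ whenever $s_i\not\equiv0$.

\medskip\noindent\emph{Step 1: mean displacement.}
Let $J_i$ belong to the pair $(X_i,\bar X_i)$ with starting time $0$. Put $D_i=2r+\e J_i$, so that $|X_i-\bar X_i|\le D_i$. Let $\omega_i^k$ be the largest displacement of $\bar X_i$ during $[t_k,t_{k+1}]$. For $t$ in this interval,
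\[
G(t)=K_\eta*\big(q_n(t)-\bar q_n(t_k)\big)+\bar G_k+K_\eta*\big(q(t_k)-q(t)\big).
\]
If $\D_\eta(X(t))\le CM$ and $\D_\eta(\bar X(t_k))\le M_0$, then Lemma~\ref{stab} gives
\begin{equation}\label{G}
\|G(t)\|_{p,\eta}\le C_M\big(|D(t)|_p+|\omega^k|_p+\|\bar G_k\|_{p,\eta}+r\big).
\end{equation}
For $t<\sigma$ this applies, and the right-hand side also bounds $|(G(t,X_i))_i|_p$. The forces on $X_i$ and $\bar X_i$ differ by at most $CD_i$ plus the left-hand side of \eqref{def}. By Lemmas~\ref{coup}, \ref{ref} and~\ref{near} and Minkowski's inequality, $\mathsf d(t)=(\E|D(t)|_p^p)^{1/p}$ satisfies $\mathsf d(t)\le C_Mr+C_M\int_0^t\mathsf d$. Therefore
\begin{equation}\label{D}
\E|D(T)|_p^p\le C_Mr^p .
\end{equation}

\noindent\emph{Step 2: control at the coarse scale.}
We claim that there are $M_1\le C$ and an event $\cE$ with $\Prob(\cE^c)\le C_Mr^2$ on which
\begin{equation}\label{coarse}
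\begin{gathered}
\D_\eta(\bar X(t_k))\le M_0\quad\text{for all }k,\\
\D_{R\vee\eta}(X(t))\le M_1\quad\text{and}\quad\|G(t)\|_\infty\le R/2\quad\text{for all }t\le\sigma\wedge T .
\end{gathered}
\end{equation}
Let $\cE$ be the event that the first line holds and that $|D(T)|_p$, all $|\omega^k|_p$ and all $\|\bar G_k\|_{p,\eta}$ are at most $r^{1-\alpha}$. Markov's inequality and $\alpha p\ge5$ give the bound on $\Prob(\cE^c)$.

On $\cE$, for $t\in[t_k,t_{k+1}]$, the fraction of particles with $|X_i(t)-\bar X_i(t_k)|>R$ is at most $(2r^\alpha)^p\le R^2$. Hence $\D_{R\vee\eta}(X(t))\le CM_0+1=:M_1$.

The bound $\D_\eta(X(t))\le CM$ holds up to and including $t=\sigma$. Indeed, at most one particle jumps at time $\sigma$, and $|X_i(0)-\bar X_i(0)|\le2r$ covers the case $\sigma=0$. So \eqref{G} and Lemma~\ref{stab} give $\|G(t)\|_\infty\le C_Mr^{1-\alpha-2/p}\le R/2$.

\medskip\noindent\emph{Step 3: return to the fine scale.}
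We choose $M$ so that on $\cE$, outside an event of probability $C_Mr^2$,
\begin{equation}\label{fine}
\D_\eta(X(t))\le M\qquad\text{for all }t\le\sigma\wedge T .
\end{equation}
If $\eta\ge R$, any $M\ge M_1$ will do. Let $\eta<R$, put $\tau_*=\beta R^2$, and fix $k$. If $t_k<\tau_*$, set $u=0$ and $Z=\bar X$. Otherwise set $u=t_k-\tau_*$ and $Z=\hat X^u$.

In the first case $\D_\eta(Z(t_k))\le M_0$ on $\cE$. In the second case $\D_R(X(u))\le M_1$ on $\cE\cap\{t_k\le\sigma\}$. Whenever $\D_R(X(u))\le M_1$, Lemma~\ref{froz}(ii) with $\ell=R$ and \eqref{sum} give
\[
\sum_j\Prob_u(|Z_j(t_k)-y|\le2\eta)\le CM_1n\eta^2 .
\]
We apply \eqref{cher} conditionally. In both cases $\D_\eta(Z(t_k))\le M_2$ on $\cE\cap\{t_k\le\sigma\}$, outside an event of probability $Cr^5$, where $M_2\le C$.

Since $t_{k+1}-u\le2\tau_*$, Lemmas~\ref{froz}(iii) and~\ref{near} show that for the pair $(X_j,Z_j)$
\begin{equation}\label{Gam}
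\big(\E\,\Gamma(t_{k+1})^p\big)^{1/p}\le C_M\beta R^3\le C_Mr^{1+4\alpha}.
\end{equation}
So $\Gamma(t_{k+1})>r^{1+\alpha}$ has probability at most $C_Mr^{15}$. With $m=\lceil14/\alpha\rceil$, Lemma~\ref{coup}(ii)--(iii) gives
\begin{equation}\label{stray}
\Prob\Big(\sup_{t_k\le t\le t_{k+1}}|X_j(t)-Z_j(t_k)|>(2m+2)r\Big)\le C_Mr^7 .
\end{equation}
By Markov's inequality, this happens for more than $nr^2$ indices $j$ with probability at most $C_Mr^5$. Off these exceptional events, $\D_\eta(X(t))\le Cm^2M_2+1$ on $[t_k,t_{k+1}]$.

None of $M_0,M_1,M_2,m$ depends on $M$. We may therefore fix $M$ to be the largest of $M_0$, $M_1$ and $Cm^2M_2+1$. A union bound over $k$ proves \eqref{fine}.

\medskip\noindent\emph{Step 4: conclusion.}
If $\sigma\le T$, one of the three stopping conditions holds at time $\sigma$, which \eqref{coarse} and \eqref{fine} exclude. Hence $\Prob(\sigma\le T)\le Cr^2$. On the complement $X$ is the unmodified process, so \eqref{D} bounds the second term of \eqref{main}. Finally,
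\[
\sup_{t\le T}\BL{\rho_n^\pm-\rho^\pm}\le|D(T)|_1+\max_k|\omega^k|_1+\max_k\BL{(\bar\rho_n^\pm-\rho^\pm)(t_k)}+Cr^3 .
\]
Lemma~\ref{coup}(iii) gives $\E\max_k|\omega^k|_1\le8r+Cr^{-3}r^4$, and Lemma~\ref{ref} bounds the third term. \qed

\subsection{Proofs of auxiliary results}

\subsubsection{Proof of Lemma~\ref{coup}}
The intensity of $J$ is $\sum_h|\cR_h(F)-\cR_h(F')|\le C|F-F'|/\e$. Hence $\E_uJ(t)^m\le Cm\e^{-1}\E_u[(J(t)+1)^{m-1}\Gamma(t)]$, and H\"older's inequality gives (i).

For (ii) take $\lambda=\alpha r^{-1}\log\frac1r$. The process $\exp\big(\lambda\e J-C\e^{-1}(e^{\lambda\e}-1)\Gamma\big)$ is a supermartingale. Since $\e\le r$, we have $\e^{-1}(e^{\lambda\e}-1)\le r^{-1}e^{\lambda r}=r^{-1-\alpha}$. Markov's inequality gives (ii).

For (iii) take $\lambda=r^{-1}\log\frac1r$, and let $Z$ be plus or minus one coordinate of the displacement in $\mathbb R^2$. The generator multiplies $e^{\lambda Z}$ by at most
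\[
C\lambda+C\e^{-2}(e^{\lambda\e}-1-\lambda\e)\le C\lambda+Cr^{-2}e^{\lambda r}\le Cr^{-3}.
\]
The maximal inequality on an interval of length at most $r^3$ gives $\Prob(\sup Z>mr/2)\le Cr^{m/2}$. \qed

\subsubsection{Proof of Lemma~\ref{ref}}
Let $\bar f^\pm(t,x)=\e^{-2}\E\bar\rho_n^\pm(t,\{x\})$ for $x\in\Lambda_\e$. It solves $\partial_t\bar f^\pm=\mathcal L^\pm\bar f^\pm$, where
\[
\mathcal L^\pm g=\sum_{k=1}^2\Big[\beta^{-1}\Delta_k^\e\big(g\cosh\tfrac{aE_k}2\big)\mp\nabla_k^\e\big(g\,\Theta_a(E)_k\big)\Big]
\]
and $\Delta_k^\e,\nabla_k^\e$ are centred differences. This operator has nonnegative off-diagonal entries, and $|\mathcal L^\pm1|\le C$. So its propagator is bounded in the maximum norm. Taylor expansion and $a^2/\beta=a\e$ give $|\mathcal L^\pm f^\pm-\partial_tf^\pm|\le C\e$. The initial error is also $O(\e)$, and therefore
\begin{equation}\label{fbar}
|\bar f^\pm-f^\pm|\le C\e\qquad\text{on }[0,T]\times\Lambda_\e .
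\end{equation}
The first claim follows from \eqref{fbar} and \eqref{cher}.

Let $\kappa$ be $K_\eta$ or $\eta\partial_lK_\eta$, so that $|d^j\kappa|\le C(|x|+\eta)^{-1-j}$ for $j\le2$. At each point, $\kappa*(\bar\rho_n^\pm-\E\bar\rho_n^\pm)$ is a sum of independent centred terms. Each is bounded by $C/(n\eta)\le Cr$, and the total variance is at most $Cn^{-1}\log\frac1\eta\le Cr^2$. By Bernstein's inequality the $p$-th moment is at most $Cr^p$. By \eqref{fbar} and the midpoint rule, $|\kappa*(\E\bar\rho_n^\pm-\rho^\pm)|\le C\e+C\e^2/\eta\le Cr$. This proves the second claim.

For the third we use the smoothing argument of \cite{BL}. With $\mu=\bar\rho_n^\pm-\E\bar\rho_n^\pm$ we have
\[
\BL\mu\le2r+C\|\varphi_r*\mu\|_{H^{-1}},\qquad\E\|\varphi_r*\mu\|_{H^{-1}}^2\le n^{-1}\|\varphi_r\|_{H^{-1}}^2\le Cr^2 .
\]
Moving one particle changes $\BL\mu$ by at most $2/n$. By the bounded differences inequality, $\BL\mu$ exceeds its mean by $4r$ with probability at most $n^{-8}\le r^{16}$. We take a union bound over $k$ and note that $\BL{\E\bar\rho_n^\pm-\rho^\pm}\le C\e$ by \eqref{fbar}. \qed

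\subsubsection{Proof of Lemma~\ref{stab}}
The kernels $K_\eta$ and $\eta\partial_lK_\eta$ have the form $K_0*\psi$, with $|\psi|\le C\eta^{-2}\one_{|x|\le\eta}$. We argue by duality. Let $w$ be smooth with $\|w\|_{L^{p'}}\le1$, put $U=K_0*w$, and let $U^*$ be the Hardy--Littlewood maximal function of $|\nabla U|$. By \eqref{CZ} and the maximal theorem, $\|U^*\|_{L^{p'}}\le C$. We recall the pointwise inequality \cite{Ha}
\[
|U(y)-U(y')|\le C|y-y'|\big(U^*(y)+U^*(y')\big).
\]
Let $\langle\cdot\rangle_x$ denote the average over the disc of radius $\eta$ about $x$. The pairing of $w$ with $\frac1n\sum_jb_j[(K_0*\psi)(\cdot-x_j)-(K_0*\psi)(\cdot-\bar x_j)]$ is then at most
\[
\frac Cn\sum_j|x_j-\bar x_j|\big(\langle U^*\rangle_{x_j}+\langle U^*\rangle_{\bar x_j}\big).
\]
For $g\ge0$ we have $\frac1n\sum_j\langle g\rangle_{x_j}\le\D_\eta(x)\int g$. H\"older's and Jensen's inequalities now give the first claim. The other two follow in the same way from Morrey's inequality $|g(x)|^p\le C\langle|g|^p+\eta^p|\nabla g|^p\rangle_x$. \qed

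\subsubsection{Proof of Lemma~\ref{froz}}
Conditionally, $W_i=\sum_hh(P_h-\E_uP_h)$, where the $P_h$ are independent Poisson variables with means comparable to $\ell^2/\e^2$. This gives (i).

For (ii) regard $W_i$ as a vector in $\mathbb R^2$, with the Euclidean norm, and split it as $W'+W''$ at the midpoint of $[u,t]$. A Poisson variable of mean $\mu$ has atoms of mass at most $C\mu^{-1/2}$. So $W'$ and $W''$ have atoms of mass at most $C(\e/\ell)^2$. If $W_i=w$, one of the two independent halves has length at least $|w|/2$. The third-moment bound (i), applied to that half, gives
\[
\Prob_u(W_i=w)\le C(\e/\ell)^2(1+|w|/\ell)^{-3}.
\]
The possible values $w$ lie in a translate of $\e\mathbb Z^2$. Summing over those within distance $s$ of $y+\mathbb Z^2$ proves (ii).

For (iii), by \eqref{def} the two forces differ by at most $C(R+s_i+\e J+|W_i|)$. For the pair $(X_i,\bar X_i)$ the last term is replaced by $2r$. Now use (i), Lemma~\ref{coup}(i), $\e\le r\le R$ and Gronwall's lemma. \qed

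\subsubsection{Proof of Lemma~\ref{near}}
We may assume that $\delta<r$, so that $\eta=r$ and $\beta R^2$ is small. We use Khasminskii's observation: if $\E_v\int_v^ts_i\le c$ for all $v\in[u,t]$, then
\begin{equation}\label{kh}
\E_u\Big(\int_u^ts_i\Big)^m\le m!\,c^m .
\end{equation}
It follows by writing the power as an ordered multiple integral and conditioning successively. It thus suffices to treat $m=1$.

For $0<\tau\le\beta r^2$ let $\gamma(\tau)$ be the least constant such that, almost surely,
\[
\E_u\int_u^ts_i\le\gamma(\tau)\sqrt{(t-u)/\beta}\qquad\text{for all }i\text{ and }0\le t-u\le\tau .
\]
We shall find $L,C_1\le C$, with $C_1\geq1$, such that
\begin{equation}\label{imp}
\gamma(\tau)\le1/L\quad\Longrightarrow\quad\gamma(\tau)\le C_1M\beta r^2 .
\end{equation}
This implies the lemma, as follows. The bound $s_i\le Mr^2/\delta$ gives $\gamma(\tau)\le M\beta r^2$ for $\tau\le\beta\delta^2$. Also $\gamma(2\tau)\le2\gamma(\tau)$, and $2C_1M\beta r^2\le1/L$ for small $r$. Induction over dyadic $\tau$ yields $\gamma(\beta r^2)\le C_1M\beta r^2$. Cutting $[u,t]$ into pieces of length at most $\beta r^2$ gives the assertion.

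To prove \eqref{imp}, let $L\ge2$ and assume that $\gamma(\tau)\le1/L$ and $\beta R^2\le1/L$. The constants in the next paragraph do not depend on $L$.

\medskip\noindent\emph{One change of scale.}
Fix $i\ne j$ and $0<t-u\le\tau$, and put $Z=X_i(t)-X_j(t)$. For $v\in[u,t)$ let $\ell_v=\sqrt{(t-v)/\beta}\le r$. Freezing at time $v$ gives
\[
Z=z_v+W+\Xi,\qquad z_v=\Phi^{b_i}_{v,t}X_i(v)-\Phi^{b_j}_{v,t}X_j(v),\qquad W=W_i-W_j .
\]
By Lemmas~\ref{coup}(i) and~\ref{froz} and by \eqref{kh},
\begin{equation}\label{WXi}
\|W\|_{15|v}\le C(\ell_v+\e),\qquad\|\Xi\|_{15|v}\le C\big(\e+\beta\ell_v^2R+\gamma(\tau)\ell_v\big)\le C(\e+\ell_v/L).
\end{equation}
Suppose that $\ell':=\ell_v/L\ge\e$. The triangle inequality gives
\[
\frac{|z_v|+\ell_v}{|Z|+\ell'}\le\Big(1+\frac{|W|}{\ell_v}\Big)\Big(1+\frac{\ell_v}{|z_v+W|+\ell'}\Big)\Big(1+\frac{|\Xi|}{\ell'}\Big).
\]
The outer factors have bounded conditional $L^{15}$ norms by \eqref{WXi}. By Lemma~\ref{froz}(ii) and the independence of $W_i$ and $W_j$, the middle factor exceeds $x$ with probability at most $Cx^{-2}$. So its $L^{15/8}$ norm is bounded. Since $\frac1{15}+\frac8{15}+\frac1{15}=\frac23$, H\"older's inequality gives the first bound in
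\begin{equation}\label{step}
\E_v\big(|Z|+\ell_v/L\big)^{-3/2}\le C\big(|z_v|+\ell_v\big)^{-3/2}\le C_0\,\E_v\big(|Z|+\ell_v\big)^{-3/2}.
\end{equation}
The second is Jensen's inequality together with $\E_v|Z|\le|z_v|+C\ell_v$. We may assume that $C_0\ge2$.

\medskip\noindent\emph{Iteration.}
Fix $L=C_0^8$ and write $\ell=\ell_u$. Apply \eqref{step} with $\ell_v=\ell,\ell/L,\ell/L^2,\dots$ and take $\E_u$. As long as $L^{-k}\ell\ge\e$, we obtain
\[
\E_u\big(|Z|+L^{-k}\ell\big)^{-3/2}\le L^{k/8}\ell^{-3/2}.
\]
Hence $\Prob_u(|Z|\le s)\le C(s/\ell)^{11/8}$ for all $s\ge\e$. Since $\delta\ge\e$ and $\frac{11}8>\frac54$, it follows that
\[
\E_u(|Z|+\delta)^{-5/4}\le C\ell^{-5/4}.
\]
By \eqref{WXi} we also have $\Prob_u(|Z|\le r)\le C(1+|z_u|/r)^{-15}$. H\"older's inequality with exponents $\frac54$ and $5$ gives
\[
\E_u\frac{\one_{|Z|\le r}}{|Z|+\delta}\le\frac C\ell\Big(1+\frac{|z_u|}r\Big)^{-3}.
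\]
On $\{u<\sigma\}$ we sum over $j$ using \eqref{sum} and find $\E_us_i(t)\le CMr^2\sqrt{\beta/(t-u)}$. On $\{u\ge\sigma\}$ we have $s_i(t)=0$. Integration in $t$ proves \eqref{imp}. \qed

\section{Proof of Theorem~\ref{T2}}\label{S3}

Step~2 above loses a small power of $r$ in passing from $L^p$ to $L^\infty$. Here we replace it by an argument that loses only logarithms. By Proposition~\ref{P}(ii), $f$ is bounded in $W^{4,4}$ on $[0,T]$. We may assume that $n$ is large.

\subsection{Main argument}
Set
\[
N=2\lceil\log n\rceil,\qquad\varrho=N(\beta n)^{-1/4},\qquad R=N^2\varrho .
\]
The hypothesis gives $(\beta/n)^{1/4}\le CN^{-10}$, and so
\begin{equation}\label{sc}
\frac r\varrho\le CN^{-10},\qquad\beta R^2\le CN^{-14},\qquad\beta R^3\le\frac C{N\sqrt n},\qquad\frac1{\beta n\varrho^4}=N^{-4}.
\end{equation}

We repeat the construction of Section~\ref{S21} with this $R$, with $\e=0$ and with $p=4$. All processes with label $i$ are now driven by $\mathsf B_i$. The distance between two of them grows by at most $\Gamma$, which takes the place of $\e J$. The $W_i$ are Gaussian, and $\E\bar\rho_n^\pm=\rho^\pm$ exactly.

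With these simplifications Lemma~\ref{coup}(iii) and Lemmas~\ref{ref}--\ref{near} hold by the same proofs. They use only that $R\ge r$ and that $R$ and $\beta R^2$ are small. In Lemma~\ref{froz} one can now take $C_m=Cm$, because the constant in Gronwall's lemma no longer depends on $m$. Step~1 is unchanged, and Step~2 is replaced by the following lemma.

\begin{lem}[Coarse control]\label{euler}
There is $M_1$, independent of $M$, such that \eqref{coarse} holds with probability at least $1-C_Mr^2$.
\end{lem}

In Step~3 we use $N$-th moments. Since $Nr\le R$, in place of \eqref{Gam} we obtain
\[
\big(\E\,\Gamma(t_{k+1})^N\big)^{1/N}\le C_MN\beta R^3\le C_Mn^{-1/2}.
\]
Thus $\Prob(\Gamma(t_{k+1})>r)\le(C_M/\sqrt{\log n})^N\le r^7$. This gives \eqref{stray} with $m=14$, and the rest of Step~3 is unchanged.

The function $\D_\eta$ is upper semicontinuous and takes finitely many values. So it is again true that one of the stopping conditions holds at time $\sigma$. Step~4 therefore applies and proves the theorem. \qed

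\subsection{Proof of Lemma~\ref{euler}}
The first line of \eqref{coarse} follows from Lemma~\ref{ref}.

\medskip\noindent\emph{Removing the short-range force.}
Let $\tau=\beta r^2$ and $\chi_i=\one_{t<\sigma}\big(F_i-b_i(K_\eta*q_n)(X_i)\big)$, so that $|\chi_i|\le Cs_i$. Define
\[
\psi_i(t)=\int_0^te^{-(t-v)/\tau}\chi_i(v)\,dv,\qquad\tilde X_i=X_i-\psi_i .
\]
Before $\sigma$, the drift of $\tilde X_i$ is $b_i(K_\eta*q_n)(X_i)+\psi_i/\tau$. Cut $[0,T]$ into intervals $I$ of length $\tau$, the last one possibly shorter. Then $|\psi_i|\le C\max_I\int_Is_i$, and there are at most $Cn^2$ pairs $(i,I)$. Lemma~\ref{near} with $m=N$ gives
\begin{equation}\label{psi}
\Prob\Big(\sup_{i,t}|\psi_i(t)|\ge\varrho\tau\Big)\le Cn^2(C_MNr/\varrho)^N\le r^2 .
\end{equation}
By \eqref{sc}, $\varrho\tau\le r/N$. Put
\[
\tilde f^\pm=\frac1n\sum_{i\in I^\pm}\varphi_\varrho(\cdot-\tilde X_i),\qquad w^\pm=\tilde f^\pm-f^\pm,\qquad H=K_\eta*(w^+-w^-).
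\]
Each $w^\pm$ has mean zero.

\medskip\noindent\emph{Initial data.}
By \eqref{cher}, $\D_r(Y)\le C$ outside an event of probability $Cr^5$. In that case, moving the particles from $Y$ to $X(0)$ changes $\varphi_\varrho*\rho_n^\pm$ by at most $Cr/\varrho$ and $K_\varrho*\rho_n^\pm$ by at most $CNr$. Bernstein's inequality on a grid of mesh $n^{-3}$ shows that the same two quantities bound, uniformly in space, the deviations of these functions at $Y$ from their means, outside an event of probability $r^2$. The means are within $C\varrho$ of $f^{\circ,\pm}$ and $K_0*f^{\circ,\pm}$. Hence, with probability at least $1-Cr^2$,
\begin{equation}\label{init}
\D_r(X(0))\le C,\qquad\|w(0)\|_\infty\le N^{-3/2},\qquad\|K_0*w(0)\|_\infty\le C\varrho .
\end{equation}
From now on all expectations are restricted to this initial event.

\medskip\noindent\emph{An equation for $w$.}
Let $\sigma'$ be the minimum of $\sigma\wedge T$ and the first time at which
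\begin{equation}\label{thr}
\max_i|\psi_i|\ge\varrho\tau,\qquad\text{or}\quad\|w\|_\infty\ge1/N,\qquad\text{or}\quad\|H\|_\infty\ge R/4 .
\end{equation}
For $t\le\sigma'$ we have $\|\tilde f\|_\infty\le C$. This implies $\D_\varrho(\tilde X)\le C$, and then $\|\nabla w\|_\infty\le C/\varrho$. By \eqref{CZ} with $s=1/n$, we get $\|\nabla H\|_\infty\le C$. We also have
\begin{equation}\label{GH}
\|G-H\|_\infty\le C_M\varrho .
\end{equation}
Indeed, $\D_\eta(X)$ and $\D_\eta(\tilde X)$ are at most $C_M$. Replacing $X$ by $\tilde X$ in $K_\eta*q_n$ therefore costs at most $C_M\varrho\tau\log n\le C_Mr$. The subsequent mollification costs at most $C_M\|K_0-K_\varrho\|_{L^1}\le C_M\varrho$.

Consequently the drift of $\tilde X_i$ is within $C_M\varrho$ of $b_i(E+H)(x)$ whenever $|x-\tilde X_i|\le\varrho$. It\^o's formula gives, for $t\le\sigma'$,
\begin{equation}\label{w}
dw^\pm=\Big[\beta^{-1}\Delta w^\pm\mp\dv\big(w^\pm(E+H)+f^\pm H\big)-\dv j^\pm\Big]dt-\dv d\mathcal W^\pm,
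\end{equation}
where $\|j^\pm\|_\infty\le C_M\varrho$ and
\[
d\mathcal W^\pm=\sqrt{2/\beta}\;\frac1n\sum_{i\in I^\pm}\varphi_\varrho(\cdot-\tilde X_i)\,d\mathsf B_i .
\]
By \eqref{sc}, the quadratic variations of $\mathcal W^\pm(x)$ and $\dv\mathcal W^\pm(x)$ grow at rates at most $C\varrho^2N^{-4}$ and $CN^{-4}$, respectively.

\medskip\noindent\emph{Estimate of $w$.}
We apply It\^o's formula to $\|w\|_{L^N}^N=\sum_\pm\int(w^\pm)^N$, recalling that $N$ is even. After integration by parts, transport by $E+H$ contributes at most $CN\|w\|_{L^N}^N$. So does the term $\dv(f^\pm H)$, since $\dv H=\varphi_\eta*(w^+-w^-)$ and $\|H\|_{L^N}\le C\|w\|_{L^N}$.

The terms with $j$ and $\Delta w$ together contribute at most $N^2\beta\|j\|_\infty^2\int|w|^{N-2}$. The It\^o correction is at most $CN^{-2}\int|w|^{N-2}$. By \eqref{sc} and Young's inequality, the total drift is at most
\[
CN\|w\|_{L^N}^N+N(C_MN^{-3/2})^N .
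\]
Gronwall's lemma and \eqref{init} yield
\begin{equation}\label{wN}
\E\|w(\sigma')\|_{L^N}^N\le(C_MN^{-3/2})^N .
\end{equation}

\noindent\emph{Estimate of $H$.}
We construct vector fields $A^\pm$ with $\dv A^\pm=w^\pm$ whose equation has coefficients bounded independently of $N$. For a pair of vector fields $A=(A^+,A^-)$ put
\[
\bar A=\varphi_\eta*(A^+-A^-),\qquad H_A=K_0*\dv\bar A,\qquad Q^\pm=f^\pm\bar A+K_0*\big(\nabla f^\pm\cdot(H_A-\bar A)\big),
\]
\[
SA^\pm=(E\cdot\nabla)A^\pm+A^\pm\dv E-(A^\pm\cdot\nabla)E .
\]
Since $\dv H_A=\dv\bar A$, the function $\nabla f^\pm\cdot(H_A-\bar A)$ has mean zero. A direct computation then gives
\[
\dv Q^\pm=\dv(f^\pm H_A),\qquad\dv(SA^\pm)=\dv(E\dv A^\pm).
\]
Regard $wH$, $j$ and $\mathcal W$ as given sources, and let $A$ solve the linear parabolic system
\[
dA^\pm=\big[\beta^{-1}\Delta A^\pm\mp(SA^\pm+Q^\pm+w^\pm H)-j^\pm\big]dt-d\mathcal W^\pm,\qquad A^\pm(0)=K_0*w^\pm(0).
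\]
It can be solved pathwise after subtracting the spatially smooth noise. By \eqref{w}, $\dv A$ and $w$ solve the same linear problem. Hence $\dv A=w$ and $H_A=H$.

Since $K_0\in L^{4/3}$, the bound \eqref{CZ} in $L^4$ gives $\|Q\|_{L^N}\le C\|A\|_{L^N}$. The bound \eqref{CZ} in $L^N$ gives
\[
\|H\|_{L^N}\le CN\|A\|_{L^N},\qquad\text{and so}\qquad\|wH\|_{L^N}\le C\|A\|_{L^N},
\]
because $\|w\|_\infty\le1/N$. By It\^o's formula, the drift of $\|A\|_{L^N}^N$ is at most
\[
CN\|A\|_{L^N}^N+C_MN\varrho\int|A|^{N-1}+C\varrho^2\int|A|^{N-2}\le CN\|A\|_{L^N}^N+N(C_M\varrho)^N .
\]
Using \eqref{init} again, we conclude that
\begin{equation}\label{HN}
\E\|H(\sigma')\|_{L^N}^N\le(C_MN\varrho)^N .
\end{equation}

\noindent\emph{Conclusion.}
Averaging over discs of radius $1/n$ and using $n^{2/N}\le e$, we have $\|g\|_\infty\le C\|g\|_{L^N}+n^{-1}\|\nabla g\|_\infty$. We apply this to $w$ and $H$. By \eqref{wN} and \eqref{HN}, the second or third condition in \eqref{thr} holds at time $\sigma'$ with probability at most $(C_MN^{-1/2})^N\le r^2$. The first is covered by \eqref{psi}.

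Off these events $\sigma'=\sigma\wedge T$. Up to that time $\D_\varrho(\tilde X)\le C$, which gives $\D_{R\vee\eta}(X)\le M_1$ with $M_1$ independent of $M$. Finally, \eqref{GH} gives $\|G\|_\infty\le R/4+C_M\varrho\le R/2$. \qed

\section{Proof of Proposition~\ref{P} and Corollary~\ref{Cor}}\label{S4}

\subsection{Proof of Proposition~\ref{P}}
Put $u^\pm=\Theta_a(\pm E)$, $\mu=\max_\pm\|f^\pm\|_\infty$ and $y=e+\|f\|_{W^{4,4}}$. Differentiate the equation $\zeta$ times, with $|\zeta|\le4$, and test with $(\partial^\zeta f^\pm)^3$. The viscous term has a favourable sign. Moser's product inequality \cite[Ch.~13]{Ta} gives
\[
y'\le C\big(\|\nabla u\|_\infty\,y+\mu\|\nabla u\|_{W^{4,4}}\big).
\]
By \eqref{CZ} and Moser's composition inequality, $\|\nabla u\|_{W^{4,4}}\le C(\mu)y$ and $\|\nabla u\|_\infty\le C(\mu)\log y$. Therefore
\begin{equation}\label{y}
y'\le C(\mu)\,y\log y,
\end{equation}
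uniformly in the parameters. With these bounds, the standard iteration of linear transport--diffusion equations gives a nonnegative local solution. It conserves mass and continues as long as $y$ stays bounded. Since $\mu\le Cy$, part (i) follows.

For (ii), let $\mu_0$ bound $\mu(0)$. Let $B$ be the bound on $y$ that \eqref{y} gives on $[0,T]$ as long as $\mu\le\mu_0e^{3T}$. While $y\le B$,
\[
\Big|\dv u^\pm\mp\Big(q-\int q\Big)\Big|\le C_B(a^2+\delta).
\]
Choose $a_*,\delta_*>0$ so that the right-hand side is at most $1$ for $a\le a_*$ and $\delta\le\delta_*$. At a point where $f^\pm$ attains the value $\mu$ we have $\pm q\ge0$, and so $\dv u^\pm\ge-2$ there. The maximum principle gives $\mu\le\mu_0e^{2t}$, and a continuity argument extends the solution to $[0,T]$. If $\delta>\delta_*$, conservation of mass bounds $u$ in $C^5$, and then $y'\le Cy$.

For (iii), let $\Sigma$ be the sum of the last three terms in the asserted bound, and let $w=f-\tilde f$. Since $\varphi$ is even, $\|\varphi_\delta*q-q\|_{L^2}\le C\delta^2\|q\|_{H^2}$. As $\Theta_a$ is smooth in $a^2$, this gives $\|u-\tilde u\|_{H^1}\le C(\|w\|_{L^2}+\Sigma)$. Now test
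\[
\partial_tw+\dv(w\tilde u)+\dv\big(f(u-\tilde u)\big)=\tilde\beta^{-1}\Delta w+(\beta^{-1}-\tilde\beta^{-1})\Delta f
\]
with $w$ and apply Gronwall's lemma. \qed

\subsection{Proof of Corollary~\ref{Cor}}
If $a\le a_*$, combine Theorem~\ref{T1} or~\ref{T2} with Proposition~\ref{P}(ii)--(iii). If $a>a_*$, the right-hand sides are at least $Ca_*^2$, while the left-hand sides are at most $2$. \qed

\section{Proof of Theorem~\ref{T3}}\label{S5}

We choose data for which $(GB)$ creates a region of negative net charge, and show that the particles cannot do so.

\subsection{Main argument}
Take smooth $g_1,g_2\ge0$ with disjoint supports, $\int g_1=\frac12$ and $\int g_2=\frac14$. Set $f^{\circ,+}=g_1+g_2$ and $f^{\circ,-}=g_2$. On the support of $g_2$, at $t=0$, the solution of $(GB)$ satisfies
\[
q=0,\qquad\dv E=-\tfrac12,\qquad\partial_tq=-2\dv(g_2E).
\]
The function $\dv(g_2E)$ has mean zero and is negative at a maximum point of $g_2$. So it is positive at some $x_0$ in the support of $g_2$. Then $q(T,x_0)<0$ for some small $T>0$. Choose $\phi\ge0$ with $\|\phi\|_\infty+\|\nabla\phi\|_\infty\le1$ and $\int\phi\,q(T)=-c<0$.

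Place $n/2$ positive particles independently with density $2g_1$; we call these \emph{free}. Place $n/4$ further positive particles independently with density $4g_2$. Next to each of the latter, put a negative particle uniformly within distance $\delta$. Assumption~\ref{A2} holds for $\delta\le r$, with the two members of a dipole sharing the same point $Y$.

Call a configuration \emph{paired} if the negative particles can be matched to distinct positive particles, each within distance $1/n$.

\begin{lem}[Persistence of dipoles]\label{dip}
For fixed $n$ and $\beta>4\pi n$, the probability that $X(T)$ is paired tends to one as $\delta\to0$.
\end{lem}

Choose $\delta_n\le1/n$ so that this probability is at least $1-1/n$. A paired configuration has $\int\phi\,dq_n\ge-1/n$, and hence $\sum_\pm\BL{\rho_n^\pm(T)-\rho^\pm_{GB}(T)}\ge c-1/n$. This proves the claim for $(GB)$, and Proposition~\ref{P}(iii) transfers it to $(MF)$.

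For fixed $n,\beta,\delta$, the generator of $(RW_n^\e)$ converges on $C^3$ to that of $(SDE_n)$ as $\e\to0$. The walks started from the nearest lattice points therefore converge in law. This gives the last assertion. \qed

\subsection{Proof of Lemma~\ref{dip}}
Here constants may depend on $n$ and $\beta$, but not on $\delta$. Let $\lambda=\beta/(2\pi n)>2$ and $k=n/4$. Since $V*\varphi_\delta=-\frac1{2\pi}\log(|x|+\delta)+O(1)$, the SDE has the invariant density
\[
\mathsf p(x)=\exp\Big(-\frac\beta n\sum_{i<j}b_ib_j(V*\varphi_\delta)(x_i-x_j)\Big)\asymp\prod_{i<j}\big(|x_i-x_j|+\delta\big)^{\lambda b_ib_j}.
\]

Fix $s>0$, and restrict the initial law to the event that the free particles are at mutual distances at least $s$. The restricted law has density at most $C\delta^{-2k}$. On its support $\mathsf p\ge c_s\delta^{-\lambda k}$, because the two factors linking a dipole to any third particle have product at least $2^{-\lambda}$. The restricted law is thus at most $C_s\delta^{(\lambda-2)k}\mathsf p$. By invariance of $\mathsf p$, this bound persists at time $T$.

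We next bound $\mathsf p$ from above by a pairing argument, in the spirit of \cite{GP}. Let $(x^+,x^-)$ be a closest pair of opposite signs. Any other positive particle $z$ satisfies $|z-x^+|\le2|z-x^-|$, and symmetrically for negative particles. So the two factors linking $z$ to this pair have product at most $2^\lambda$. Remove the pair and repeat. The particles left at the end are all positive and contribute a bounded factor. Thus
\[
\mathsf p(x)\le C\sum_\iota\prod_{i\in I^-}\big(|x_i-x_{\iota(i)}|+\delta\big)^{-\lambda},
\]
where $\iota$ runs over the injections from $I^-$ to $I^+$.

Each factor has integral at most $C\delta^{2-\lambda}$. In an unpaired configuration, every $\iota$ has at least one factor bounded by $n^\lambda$. So the integral of $\mathsf p$ over the unpaired configurations is at most $C\delta^{(2-\lambda)(k-1)}$. We conclude that
\[
\Prob\big(X(T)\text{ is not paired}\big)\le\Prob\big(\text{two free particles start within distance }s\big)+C_s\delta^{\lambda-2}.
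\]
Let $\delta\to0$ and then $s\to0$. \qed

\begin{thebibliography}{99}\small
\bibitem{AKT} M. Ajtai, J. Koml\'os, G. Tusn\'ady. On optimal matchings. \emph{Combinatorica} 4 (1984).
\bibitem{BL} S. Bobkov, M. Ledoux. A simple Fourier analytic proof of the AKT optimal matching theorem. \emph{Ann. Appl. Probab.} 31 (2021).
\bibitem{BJW} D. Bresch, P.-E. Jabin, Z. Wang. Mean field limit and quantitative estimates with singular attractive kernels. \emph{Duke Math. J.} 172 (2023).
\bibitem{CGH} J. A. Carrillo, S. Guo, A. Holzinger. Propagation of chaos for multi-species moderately interacting particle systems up to Newtonian singularity. arXiv:2501.03087.
\bibitem{FP} N. Fournier, J. Printems. Absolute continuity for some one-dimensional processes. \emph{Bernoulli} 16 (2010).
\bibitem{GMPS} A. Garroni, P. van Meurs, M. A. Peletier, L. Scardia. Convergence and non-convergence of many-particle evolutions with multiple signs. arXiv:1810.04934.
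\bibitem{GB} I. Groma, P. Balogh. Investigation of dislocation pattern formation in a two-dimensional self-consistent field approximation. \emph{Acta Mater.} 47 (1999).
\bibitem{GP} J. Gunson, L. S. Panta. Two-dimensional neutral Coulomb gas. \emph{Comm. Math. Phys.} 52 (1977).
\bibitem{Ha} P. Haj{\l}asz. Sobolev spaces on an arbitrary metric space. \emph{Potential Anal.} 5 (1996).
\bibitem{HL} H. Huang, J.-G. Liu. Error estimate of a random particle blob method for the Keller--Segel equation. \emph{Math. Comp.} 86 (2017).
\bibitem{HMP} T. Hudson, P. van Meurs, M. A. Peletier. Atomistic origins of continuum dislocation dynamics. arXiv:2001.06120.
\bibitem{LG} J. Lee, P. Ghosal. Uniform-in-time and uniform-in-temperature particle approximations of Coulomb MMD flows. arXiv:2610.15950.
\bibitem{Loe} G. Loeper. Uniqueness of the solution to the Vlasov--Poisson system with bounded density. \emph{J. Math. Pures Appl.} 86 (2006).
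\bibitem{Lo} D.-G. Long. Convergence of the random vortex method in two dimensions. \emph{J. Amer. Math. Soc.} 1 (1988).
\bibitem{MPS} P. van Meurs, M. A. Peletier, T. Slangen. Global existence and mean-field limit for a stochastic interacting particle system of signed Coulomb charges. arXiv:2410.15855.
\bibitem{NS} Q. H. Nguyen, S. Serfaty. Singular mean-field limits via a multiscale mollification metric. arXiv:2607.10686.
\bibitem{Oe} K. Oelschl\"ager. A law of large numbers for moderately interacting diffusion processes. \emph{Z. Wahrsch. Verw. Gebiete} 69 (1985).
\bibitem{Se} S. Serfaty. Mean field limit for Coulomb-type flows. \emph{Duke Math. J.} 169 (2020).
\bibitem{St} E. M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.
\bibitem{Ta} M. E. Taylor. \emph{Partial Differential Equations III}. Springer, 1996.
\end{thebibliography}
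\end{document}
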